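\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Fp}{\mathbf F_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GaL}{\operatorname{\Gamma L}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}

\title{Bases of size two fixed by a Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group, with normal $p$-complement $K$ and Sylow $p$-subgroup $P$,
act faithfully on a finite vector space of characteristic $p$.
Theorem \ref{Thm1} provides two vectors, fixed by $P$,
whose common stabiliser in $K$ is trivial.
This answers the large orbit question of Malle and Navarro,
and extends the theorem of Halasi and Podoski, which is the case $P=1$.
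Theorem \ref{Thm3} is an analogue for permutation groups,
and Theorem \ref{Thm4} is an application to blocks of $p$-solvable groups.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

For a group $K$ acting on a set, $K_x$ is the stabiliser of a point $x$,
and $K_{x,y} := K_x \cap K_y$.
For a $K$-module $V$, we write $C_V(K)$ for the space of fixed vectors
and $[V,K]$ for the span of the vectors $kv-v$.
Let $p$ be a prime.

\medskip

\noindent \textbf{Standing assumption.}
\emph{Groups are finite, and so are the sets and the $\Fp$-spaces on which they act.
Except in connection with Theorem \ref{Thm4}, we have $G = K \rtimes P$,
where $K$ has order prime to $p$ and $P$ is a $p$-group.}

\medskip

\noindent \textbf{Definition.}
\emph{A} $P$-base \emph{for $K$ in an $\Fp G$-module $V$ is a pair $(v,w)$
of vectors in $C_V(P)$ such that $K_{v,w}$ acts trivially on $V$.}

\begin{Thm}
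\label{Thm1}
Every $\Fp G$-module contains a $P$-base for $K$.
\end{Thm}

For $P=1$, this is the theorem of Halasi and Podoski \cite{HaPo--16};
the solvable case of their theorem is due to Dolfi \cite{Dolf--08}
and Vdovin \cite{Vdov--07}.
The new difficulty is that $C_V(P)$ is in general not $K$-invariant,
and can be very small (Example II).

\begin{Cor}
\label{Cor2}
Let $V$ be an $\Fp G$-module on which $K$ acts faithfully.
If $K \ne 1$, there exists $v \in C_V(P)$ such that $|K_v|^2 < |K|$.
\end{Cor}

This is a positive answer to Question 10.1 of Malle and Navarro \cite{MaNa--11}.
The problem is described as unsolved in \cite{LMNT--25}, even for solvable groups;
a reference for groups of odd order is given there.

A \emph{colouring} of a $G$-set $\Omega$ is a mapping $f : \Omega \to \Fp$.
It is \emph{distinguishing} if $K_f$ acts trivially on $\Omega$.

\begin{Thm}
\label{Thm3}
Every $G$-set has a $P$-invariant distinguishing colouring.
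\end{Thm}

The case $P=1$ is in Section 2 of \cite{HaPo--16},
and rests on \cite{Gluc--83}, \cite{Sere--97} and \cite{Dolf--00}.

The question of Malle and Navarro arose from their conjecture that a $p$-block is
nilpotent, in the sense of \cite{BrPu--80}, as soon as its characters of height zero
have the same degree; see \cite{MaNa--11}, \cite{Gram--10} and \cite{KeMa--13}
for abelian defect groups and quasi-simple groups.
A character is \emph{almost $p$-rational} if its values lie in the
$pn$-th cyclotomic field for some $n$ prime to $p$.
Conjecture F of \cite{LMNT--25} predicts that it is enough to look at such characters.
We obtain this stronger statement for $p$-solvable groups.

\begin{Thm}
\label{Thm4}
For a $p$-block of a $p$-solvable group, the following are equivalent:
\begin{itemize}
\item[(i)] the block is nilpotent;
\item[(ii)] its characters of height zero have the same degree;
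\item[(iii)] its almost $p$-rational characters of height zero have the same degree.
\end{itemize}
\end{Thm}

The proof of Theorem \ref{Thm1} has points in common with the study of
faithful projective representations by Bekka and de la Harpe \cite{BeHa--10}.
They test faithfulness on minimal normal subgroups, called feet,
and they replace a projective representation by an ordinary representation
of a central extension by scalars.
Here, stabilisers are tested on minimal $P$-invariant subgroups,
and the tensor factors of a primitive module are treated as modules
for central extensions, which are again $p'$-groups.
The main case left is that of a Heisenberg group,
for which we use the Stone--von Neumann--Mackey model
recalled in Section 8 of \cite{BeHa--10}.
The division into imprimitive, tensor, almost simple and symplectic cases
follows \cite{HaPo--16}.
We use the cases $P=1$ of Theorems \ref{Thm1} and \ref{Thm3},
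as well as the classification of finite simple groups.

Section \ref{s2} contains examples and Section \ref{s3} general lemmas.
Almost simple groups are handled by counting in Section \ref{s4},
and Theorem \ref{Thm3} is proved in Section \ref{s5}.
Section \ref{s6} deals with Heisenberg groups.
Theorem \ref{Thm1} and Corollary \ref{Cor2} are proved in Section \ref{s7},
and Theorem \ref{Thm4} in Section \ref{s8}.

\section{\textbf{Examples}}
\label{s2}

\noindent \textbf{Example I.}
One fixed vector does not suffice, even if $K$ has a regular orbit.
Let $p=3$, let $K$ be the group of order $8$ of signed permutation matrices
acting on $V = \mathbf F_{27}^2$, and let $P$ be the Galois group of $\mathbf F_{27}$.
The vector $(1,\lambda)$ has trivial stabiliser in $K$ if $\lambda \notin \mathbf F_3$.
But each vector of $C_V(P) = \mathbf F_3^2$ is fixed by a reflection.

\medskip

\noindent \textbf{Example II.}
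Let $p=2$, let $n$ be a power of $2$, and let $K = (\mathbf F_4^\times)^n$
act on $V = \mathbf F_4^n$.
Let $P$ be generated by the Frobenius map and an $n$-cycle of the coordinates.
Then $C_V(P)$ has two elements, whereas $|K| = 3^n$.

\medskip

\noindent \textbf{Example III.}
The number of colours in Theorem \ref{Thm3} cannot be lowered.
This is clear for $p=2$.
For $p$ odd, let $K = \operatorname{Sym}(p-1) \wr \operatorname{Sym}(2)$
act on two blocks of size $p-1$.
With $p-1$ colours, each block would have to use every colour once,
and an element exchanging the blocks would preserve the colouring.

\section{\textbf{$P$-feet and $P$-bases}}
\label{s3}

A \emph{$P$-foot} of $K$ is a minimal non-trivial $P$-invariant subgroup.
If $v,w \in C_V(P)$, the group $K_{v,w}$ is $P$-invariant,
so that it is trivial as soon as it contains no $P$-foot.

Recall from the theory of coprime action that any $P$-invariant subgroup
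of prime power order lies in a $P$-invariant Sylow subgroup,
and that, for a given prime, these Sylow subgroups are conjugate under $C_K(P)$.
In particular, a $P$-foot $M$ is elementary abelian.
Either $P$ centralises $M$, or $M = [M,P]$.

\begin{Lemma}
\label{L5}
Let $M$ be a $P$-invariant subgroup of $K$.

(i) If $M$ stabilises a $P$-orbit in a $G$-set, it fixes this orbit pointwise.

(ii) Let $V$ be an $\Fp G$-module, and let $c(M)$ be the codimension
of $C_V(MP)$ in $C_V(P)$ over $\Fp$. Then
$c(M) \ge |P|^{-1} \dim_{\Fp} [V,M]$.
\end{Lemma}

\emph{Proof.}
(i) The $M$-orbits in the $P$-orbit have a common size,
which divides both $|M|$ and $|P|$.

(ii) We have $V = C_V(M) \oplus [V,M]$ as $P$-modules.
The module $[V,M]$ has a socle of dimension $c(M)$,
and therefore embeds in $(\Fp P)^{c(M)}$.
\hfill $\square$

\medskip

The next lemma is an equivariant form of an argument in Section 2 of \cite{HaPo--16}.

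\begin{Lemma}
\label{L6}
Let $V = \bigoplus_{i \in I} V_i$, with summands permuted transitively by $G$.
Choose $1 \in I$ such that $P_1$ is a Sylow subgroup of $G_1$.
Assume that $K_1$ has a $P_1$-base $(x,y)$ in $V_1$, with $x \ne 0$,
and that $I$ has a $P$-invariant distinguishing colouring $a$.
Then, for suitable $g_i \in G$ with $g_iV_1 = V_i$, the vectors
\[
v = \sum_i g_i x , \qquad w = \sum_i g_i (y + a(i)x)
\]
form a $P$-base.
\end{Lemma}

\emph{Proof.}
For one $i$ in each $P$-orbit, choose $g_i$ with $P_i \le g_iP_1g_i^{-1}$,
and translate by $P$ to obtain the other $g_i$. Then $v$ and $w$ are fixed by $P$.

Let $k \in K_{v,w}$ map $V_i$ to $V_j$.
Then $g_j^{-1}kg_i$ fixes $x$ and maps $y$ to $y + (a(j)-a(i))x$.
Since $G_1 = K_1P_1$, some element of $K_1$ does the same.
Its order is prime to $p$, so that $a(i) = a(j)$.
Thus $k$ preserves $a$, and stabilises every $V_i$.
Now $g_i^{-1}kg_i \in K_1$ fixes $x$ and $y$, so that $k$ is trivial on $V_i$.
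\hfill $\square$

\medskip

The condition $x \ne 0$ is harmless when $V_1 \ne 0$:
a zero vector in a base can be replaced by any fixed vector.

\medskip

\noindent \textbf{Definitions.}
\emph{A} configuration \emph{consists of a finite field $F$ of characteristic $p$,
an $F$-space $V \ne 0$, and a group $G = KP \le \GaL_F(V)$
with $F^\times \le K \le \GL_F(V)$.}
\emph{A} projective $P$-base \emph{is a pair of non-zero vectors of $C_V(P)$
such that the only elements of $K$ having both as eigenvectors are the scalars.}

\medskip

For $P=1$, these are the strong bases of size two of \cite{LiSh--02},
and Claim (i) below appears in Section 3 of \cite{HaPo--16}.

\begin{Lemma}
\label{L7}
(i) A configuration which has a $P$-base has a projective $P$-base.

(ii) Let $G = KP \le \GaL_F(V)$ with $F^\times \le K$.
If $K_0 := K \cap \GL_F(V)$ has a $P$-base, so has $K$.
\end{Lemma}

\emph{Proof.}
(i) Let $(x,y)$ be a $P$-base with $x \ne 0$. If $y \in Fx$, take $(x,x)$.
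Otherwise, the stabiliser in $K_x$ of the plane $Fx+Fy$ acts faithfully,
by affine maps in $c \in F$, on the lines $F(y+cx)$.
Being a $p'$-group, it fixes one of these lines and acts freely on the others.
Hence one of $(x,y)$, $(x,y+x)$ is a projective $P$-base.

(ii) Let $(x,y)$ be a projective $P$-base for $K_0$,
and let $M$ be the stabiliser of $Fy$ in $K_x$.
Then $M \cap K_0 = 1$, so that $M$ embeds in $\Aut(F)$ and is centralised by $P$.
Let $F_0$ be the fixed field of $P$.
As $[F:F_0]$ is a power of $p$, the group $M$ is faithful on $F_0$.
It acts semilinearly on $F_0y$, and fixes some $y_0 \ne 0$ there, by Hilbert's Theorem 90.
If $\lambda$ generates $F_0$, then $(x,\lambda y_0)$ is a $P$-base for $K$.
\hfill $\square$

\section{\textbf{Almost simple groups}}
\label{s4}

Let $S$ be a nonabelian simple $p'$-group on which $P$ induces
a group of order $m > 1$. We use the following facts.

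\begin{itemize}
\item[$\circ$]
The group $S$ is of Lie type over a field with $q$ elements,
$P$ induces a cyclic group of field automorphisms, and $q$ is an $m$-th power;
thus $m \le \log_2 q$. See Theorem 7.1.2 of \cite{GoLS--98}.
Moreover $p$ is odd, and $p \ge 5$ unless $S = \Sz(q)$.
Let $\ell$ and $\delta$ be the rank and the dimension of the ambient algebraic group.
\item[$\circ$]
If $q \ge 32$ and $x \in \Aut(S)$ has prime order,
some $2\ell+2$ conjugates of $x$ under $S$ generate a group containing $S$ \cite{GuSa--03}.
\item[$\circ$]
Let $d$ be the least degree of a non-trivial irreducible projective representation of $S$
in characteristic $p$.
For $q \ge 32$, we have $d \ge (q-1)\sqrt{q/2}$ if $S = \Sz(q)$,
and $d \ge (q^\ell-1)/2$ otherwise.
In the latter case, if $q$ is even and $\ell \le 2$,
then $d \ge q^\ell - q^{\ell-1}$ \cite{LaSe--74}.
\end{itemize}

\begin{Prop}
\label{P8}
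Let $G = KP \le \GaL_F(V)$ with $K \le \GL_F(V)$, and set $Z = K \cap F^\times$.
Assume that $\overline K = K/Z$ is almost simple with socle $S$,
and that $Q = C_P(S)$ is a proper subgroup of $P$ acting faithfully on $F$.

Then there exists $v \in C_V(P)$ with $K_v = 1$,
and $C_V(P)$ is not contained in an $F$-line.
\end{Prop}

\emph{Proof.}
A $P$-foot contained in $Z$ fixes no non-zero vector.
For the first claim, it is therefore enough to show that
\begin{equation}
\label{eq1}
\sum_M p^{-c(M)} < 1 ,
\end{equation}
where $M$ runs over the $P$-feet with $M \cap Z = 1$. Let $N$ be their number.
Each of them maps onto a $P$-foot $\overline M$ of $\overline K$.
Two lifts of $\overline M$ differ by a $P$-homomorphism $\overline M \to Z$.
Hence there are at most $|\overline M|$ lifts,
and at most one if $\overline M$ is not cyclic.
Distinct $P$-feet intersect trivially, so that
\begin{equation}
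\label{eq2}
N \le 2|\overline K|
\qquad \text{and} \qquad
N \le 2\, |C_{\overline K}(P)| \sum_{s \text{ prime}, \, s \mid |\overline K|} |\overline K|_s .
\end{equation}
Since $|P| = m|Q|$ and $|Q|$ divides $[F:\Fp]$, Lemma \ref{L5} gives
\begin{equation}
\label{eq3}
c(M) \ge \frac{[F:\Fp]}{|Q|} \cdot \frac{\dim_F [V,M]}{m} \ge \frac{\dim_F [V,M]}{m} .
\end{equation}
If $q \ge 32$, some $2\ell+2$ conjugates of $M$ generate a group
containing a perfect central extension of $S$. Thus $\dim_F[V,M] \ge d/(2\ell+2)$.

Suppose that $S$ is not a Suzuki group. Then $q \ge 32$ and
$2|\overline K| \le \frac{12}{5} q^\delta \log_2 q \le q^{\delta+1}$.
Inequality (\ref{eq1}) holds as soon as
\[
d > (2\ell+2)(\delta+1) \log_2 q \, \log_5 q .
\]
Here $\delta + 1 \le 4\ell^2$, and $\delta+1 \le 15$ if $\ell = 2$.
The bounds on $d$ give this inequality for $\ell \ge 2$
(the closest case is $\ell=2$, $q=32$, with $d \ge 992$ and a right-hand side below $970$),
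and for $\ell = 1$, $q \ge 2048$.
As $5$ divides $|\PSL_2(1024)|$, there remain $\PSL_2(q)$ for $q = 32, 128, 243$.

For $S = \Sz(q)$ we have $N \le q^6$.
For $q = 128$ (where $p=m=7$) and for $q \ge 512$,
the sufficient inequality $d > 36\, m \log_p q$ holds.
The case $q=32$ does not occur, since $5$ divides $|\Sz(32)|$.
There remains $\Sz(8)$.

\medskip

\emph{The groups $\PSL_2(128)$ and $\PSL_2(243)$.}
We use the second bound in (\ref{eq2}).
For $q=128$, we have $N \le 2 \cdot 6 \cdot 301 < 7^5$ and $c(M) \ge 127/28 > 4$.
For $q=243$, we have $N \le 2 \cdot 24 \cdot 433 < 5^7$ and $c(M) \ge 121/20 > 6$.

\medskip

\emph{The group $\PSL_2(32)$}, with $p=m=5$. Here $K = Z \times S$.
The numbers of $P$-invariant Sylow subgroups of $S$
for the primes $2,3,11,31$ are $3,1,1,3$.
Each of these Sylow $2$-subgroups contains two $P$-feet, of orders $2$ and $16$.
Hence $N \le 3(2+1) + 3 + 11 + 3 \cdot 31 = 116 < 5^3$.
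A non-trivial irreducible character has degree at least $31$,
and its other values have modulus at most $2$.
Thus $\dim_F[V,M] \ge 15$ and $c(M) \ge 3$.

\medskip

\emph{The group $\Sz(8)$}, with $p=m=3$; see \cite{Atlas}.
Again $K = Z \times S$, because $P$ permutes the three double covers transitively.
The numbers of $P$-invariant Sylow subgroups for the primes $2,5,7,13$ are $5,1,10,5$.
Each of these Sylow $2$-subgroups contains two $P$-feet, of orders $2$ and $4$.
Hence at most $15$ of the groups $M$ have even order, and at most $140$ have odd order.

A non-trivial irreducible character $\chi$ satisfies $|\chi(x)| \le \chi(1)/7$ for $x \ne 1$.
An eigenspace of an element of prime order $s$
has therefore codimension at least $\frac67(1-\frac1s)\chi(1)$.
Either $\chi(1) \ge 35$, or $\chi(1) = 14$ and $\chi$ takes the value $2\sqrt{-1}$.
In the latter case, either $\overline\chi$ occurs in $V$ together with $\chi$,
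or $[F:\mathbf F_3]/|Q|$ is even.
In all cases, (\ref{eq3}) gives $c(M) \ge 8(1-\frac1s)$ for an $s$-group $M$.
The sum in (\ref{eq1}) is at most $15 \cdot 3^{-4} + 140 \cdot 3^{-7} < 1$.

\medskip

Finally, $\dim_F V > m$ in all cases, so that $\dim_{\Fp} C_V(P) > [F:\Fp]/|Q|$.
The $Q$-fixed vectors in an $F$-line form a space of dimension at most $[F:\Fp]/|Q|$,
and the second claim follows.
\hfill $\square$

\section{\textbf{Colourings \\ Proof of Theorem \ref{Thm3}}}
\label{s5}

We proceed by induction on $|\Omega|$, and may assume that $G$ is faithful.
If $G$ is intransitive, we colour each orbit separately.
If $G$ is transitive and imprimitive, we apply Lemma \ref{L6} to $V = \Fp^\Omega$,
with $x$ the characteristic function of a block and $y$ a distinguishing colouring of it.
Then $v$ is constant, and $w$ is the required colouring.

Assume that $G$ is primitive and $K \ne 1$.
By \cite{HaPo--16}, we may assume that $P \ne 1$.
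The group $K$ is transitive, so that $P$ fixes a point $\omega$
and the socle of $G$ lies in $K$.
By the O'Nan--Scott theorem \cite{LiPS--88}, $G$ is affine, or almost simple,
or of simple diagonal type, or preserves a decomposition $\Omega = \Delta^t$
with $|\Delta| \ge 5$ and $t \ge 2$.
Outside the affine case, $K$ is not solvable and $p \ge 3$.
The almost simple case follows from Proposition \ref{P8} applied to $\Fp^\Omega$.

\medskip

\noindent \textbf{Affine groups.}
Here $\Omega = W$ is a vector space over $\mathbf F_r$ for a prime $r \ne p$,
with $\omega = 0$ and $K = W \rtimes L$, and $LP$ is irreducible on $W$.

(a) \emph{Suppose that $C_W(P) = 0$ or that $p$ divides $r-1$.}
In the second case we adjoin to $P$ the scalars of order $p$,
so that $C_W(P) = 0$ in both.
Colour $W \smallsetminus \{0\}$ by induction, for the group $LP$.
Some colour class has size prime to $r$; give to $0$ a different colour.
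The barycentre of this class is fixed by $P$, and so is $0$.
Thus $K_f \le L$, and $K_f = 1$.

(b) \emph{Suppose that $r$ is odd and that $p$ does not divide $r-1$.}
Then $p$ is odd, and an element of $P$ stabilising a line through $0$ fixes it pointwise.
Colour the set of these lines by induction.
There are at least $\binom p2 \ge p$ multisets of $r-1$ non-zero colours.
Encode the $p$ colours of lines by distinct multisets,
in such a way that some line receives a multiset containing a colour exactly once.
Colour the non-zero points accordingly and $P$-invariantly, and set $f(0) = 0$.
Then $K_f$ fixes $0$, every line, and some non-zero point, so that $K_f = 1$.

(c) \emph{Suppose that $r=2$ and that $P$ fixes some $e \ne 0$.}
Write $W = \langle e \rangle \oplus W'$ as a $P$-module.
As $P \ne 1$, we have $|W| \ge 8$.
Colour the non-zero cosets of $\langle e \rangle$ by induction,
for the stabiliser of $\{0,e\}$ in $G$.
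Encode the $p$ colours by distinct multisets $\{a,b\}$ of non-zero colours.
For $p \ge 5$ we can always have $a \ne b$;
for $p=3$ we arrange that $a \ne b$ for at least one coset.
For $x \in W' \smallsetminus \{0\}$, give to $x$ and $x+e$
the colours $a$ and $b$ of their coset, and set $f(0) = f(e) = 0$.

An element $k \in K_f$ stabilises every coset, and fixes pointwise those with $a \ne b$.
If $p \ge 5$, it fixes more than half of $W$, so that $k=1$.
If $p=3$ and $k \ne 1$, then $k$ is not a translation,
and its linear part is a transvection in $L$.
Two transvections over $\mathbf F_2$ generate a $2$-group or $\operatorname{Sym}(3)$.
As $|L|$ is prime to $3$, the Baer--Suzuki theorem gives $O_2(L) \ne 1$,
against the irreducibility of $LP$.

\medskip

\noindent \textbf{Product actions, and diagonal actions with at least three factors.}
Here $\Omega = \Delta^t$ with $n = |\Delta|$,
or $\Omega$ is the quotient of $S^t$ by its diagonal subgroup,
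with $t \ge 3$ and $n = |S| \ge 60$.
A \emph{line} is obtained by letting one coordinate vary; $G$ permutes the lines.
Let $\Gamma(x)$ be the union of the $t$ lines through $x$, with $x$ removed.
Then $K_\omega$ is faithful on $\Gamma(\omega)$, and, for $x \ne \omega$,
\begin{equation}
\label{eq4}
|\Gamma(x) \cap \Gamma(\omega)| < \tfrac23 \, t(n-1) = \tfrac23 \, |\Gamma(\omega)| .
\end{equation}
Indeed, the left-hand side is at most $n-2$ in the product case.
In the diagonal case, $x$ lies on at most one line through $\omega$,
and $\Gamma(x)$ meets any line not containing $x$ in at most two points;
this gives the bound $n-1+2t$.

Colour $\Gamma(\omega)$ by induction, for the group $K_\omega P$,
and give to all other points a colour $c$ which is least frequent on $\Gamma(\omega)$.
For $k \in K_f$, the points of colour different from $c$
lie in $\Gamma(k\omega) \cap \Gamma(\omega)$.
By (\ref{eq4}), $k\omega = \omega$, and hence $k=1$.

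\medskip

\noindent \textbf{Diagonal actions with two factors.}
Here $\Omega = S$ and $G_\omega \le \Aut(S) \times \langle \iota \rangle$,
where $\iota$ is inversion.
Set $n = |S|$. Since $1 \ne P \le \Aut(S)$, the facts recalled in Section \ref{s4}
give $n \ge |\Sz(8)| = 29120$ and $|P| \le \log_2 n$.
An automorphism of a nonabelian group inverts at most three quarters of its elements.
Hence any $k \ne 1$ moves at least $n/4$ points,
and $c(M) \ge n/(8 \log_2 n)$ for each $P$-foot $M$ acting on $\Fp^\Omega$.
As $|K| \le 2n^3$, Inequality (\ref{eq1}) holds,
and some $P$-invariant colouring is fixed by no $P$-foot.
\hfill $\square$

\section{\textbf{On Heisenberg groups}}
\label{s6}

Consider a configuration and a prime $r \ne p$.
A \emph{Heisenberg subgroup} is a normal $r$-subgroup $E$ of $G$,
absolutely irreducible on $V$, such that $W = E/Z$ is elementary abelian,
where $Z = E \cap F^\times$.
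Commutators define a non-degenerate alternating form on $W$.
A subgroup $A$ of $E$ is \emph{split} if it is $P$-invariant and $A \cap Z = 1$.

For such an $A$, let $B = \operatorname{Hom}(A,F^\times)$, written additively.
The Stone--von Neumann--Mackey model is the decomposition into weight spaces
\[
V = \bigoplus_{\beta \in B} V_\beta , \qquad V_0 = C_V(A) .
\]
The group $E/C_E(A) \approx B$ permutes the summands by translations,
and $N_G(A)$ permutes them by linear maps of $B$.
The group $N_G(A)$ induces a configuration on $V_0$,
in which $E_0 := C_E(A)/A$ is a Heisenberg subgroup.
A vector is \emph{$E$-regular} if its stabiliser in $E$ is trivial.

A regular vector of $V_0$ will give a vector of $V$ whose stabiliser normalises $A$;
making a stabiliser monomial in this way is also the idea used for groups
of symplectic type in \cite{HaPo--16}.
We go through one irreducible $P$-module at a time,
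and exchange the roles of the two vectors at each step.

\begin{Prop}
\label{P9}
Assume that Theorem \ref{Thm1} holds for modules of order less than $|V|$.
Let $E$ be a Heisenberg subgroup having a non-trivial split subgroup,
not centralised by $P$ in case $r=2$.
Then there is a $P$-base $(w,v)$ such that $w$ is $E$-regular,
and $v$ is non-zero and not $E$-regular.
\end{Prop}

\emph{Proof.}
We use induction on $\dim V$.
Embed the given subgroup in a maximal split subgroup,
and write the latter as a product $A_1 \times \cdots \times A_n$ of irreducible $P$-modules,
with $A_n$ not centralised by $P$ if $r=2$.
Set $A = A_1$. Then $B$ is an irreducible $P$-module; set $B^\# = B \smallsetminus \{0\}$.
By coprimality, there is a $P$-equivariant family $(\tau_\beta)_{\beta \in B^\#}$ in $E$
with $\tau_\beta V_0 = V_\beta$.

\medskip

\emph{Construction.}
If $n \ge 2$, the induction hypothesis gives a $P$-base $(u,u')$ in $V_0$
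with $u$ regular for $E_0$, and $u' \ne 0$ not regular.
If $n=1$, then $|B| \ge 3$, and $E_0$ has no non-trivial split subgroup,
so that every non-zero $P$-fixed vector of $V_0$ is $E_0$-regular.
Theorem \ref{Thm1} then gives a $P$-base $(u,u')$ in $V_0$ with $u \ne 0$,
and we may assume that $u' = 0$ or $u' \notin Fu$.

Choose a $P$-invariant partition $B^\# = Y \sqcup Y'$ and a vector $y$ as follows.
\begin{itemize}
\item[(a)] If $n \ge 2$, let $Y$ be a $P$-orbit and $y = u'$.
\item[(b)] If $n=1$ and $pr$ is odd, let $Y$ be a $P$-orbit and $y=-u$.
\item[(c)] If $n=1$, $pr$ is even and $|B^\#|$ is a power of $p$, let $Y = B^\#$ and $y=0$.
\item[(d)] Otherwise, let $Y'$ be a $P$-orbit of least size and $y=0$.
\end{itemize}
In all cases $Y \ne \emptyset$ and $y \notin Eu$.
In Case (d), the set $B^\#$ is neither one orbit nor the union of two orbits of equal size,
so that
\begin{equation}
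\label{eq5}
|Y'| \le |B^\#|/3 .
\end{equation}
Define $P$-fixed vectors
\[
v = u , \qquad
w = u' + \sum_{\beta \in Y} \tau_\beta u + \sum_{\beta \in Y'} \tau_\beta y .
\]
We have $E_v = A \ne 1$.

\medskip

\emph{The group $M = K_{v,w}$ is trivial.}
It normalises $E_v = A$, and so permutes the $V_\beta$.
It fixes $u$ and $u'$, and is therefore trivial on $V_0$.
For $k \in M$ and $x \in V_0$, we have $k\tau_\beta x = (k\tau_\beta k^{-1})x \in Ex$.
As $y \notin Eu$, the group $M$ stabilises $Y$ and $Y'$.

We claim that $M$ fixes a non-zero element of $B$.
This follows from Lemma \ref{L5} if $Y$ or $Y'$ is an orbit.
That includes Case (c) with $r=2$, where $|B^\#| = p$.
In Case (c) with $p=2$, we have $|B| = r$ or $|B| = 9$,
so that a subgroup of odd order of $\GL(B)$ is an $r$-group; the claim holds again.
Since $C_B(M)$ is $P$-invariant, $M$ is trivial on $B$.

Let $k \in M$. If $e \in C_E(A)$, or if $e = \tau_\beta$ with $\beta \in Y$,
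then $e^{-1}kek^{-1}$ fixes $u$ and so lies in $A$.
These elements $e$ generate $E$, so that $k$ centralises $E/AZ$.
It follows that $k$ acts on each $V_\beta$ as a scalar $\varphi(\beta)$,
and that, for each $\gamma \in B$, the function
\[
\varphi_\gamma : \beta \longmapsto \varphi(\beta+\gamma)/\varphi(\beta)
\]
is a constant multiple of a character of $B$.
We have $\varphi = 1$ at $0$ and wherever $w$ has a non-zero component.
Thus $k=1$ in Cases (a), (b), (c).

In Case (d), let $\Sigma \subset Y'$ be the set where $\varphi \ne 1$,
and suppose that $\Sigma \ne \emptyset$.
Some $\varphi_\gamma$ is not identically $1$,
and so differs from $1$ at $(1-\frac1r)|B|$ points at least. Hence
$2|\Sigma| \ge (1-\frac1r)|B|$.
For $r$ odd, this contradicts (\ref{eq5}).

For $r=2$, it gives $|Y'| \ge |B|/4$.
Then $B^\#$ has at most three orbits, all of size less than $3|Y'|$,
and so consists of three orbits of equal size.
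The equation $2^j - 1 = 3p^a$, with $p \ne 3$ and $a \ge 1$, forces $j$ to be even,
and then $j=4$ on factorising the left-hand side. Thus $|B| = 16$ and $|Y'| = 5$.
The orbit $Y'$ spans $B$ and has barycentre $0$, so that it is an affine basis.
Choose distinct $\beta_1,\beta_2,\beta_3 \in \Sigma$ and set $\gamma = \beta_1+\beta_2$.
The set where $\varphi_\gamma \ne 1$ contains $\beta_3$,
and lies in the $8$-element set $Y' \cup (Y'+\gamma)$.
It is therefore an affine hyperplane containing $Y'$, which is absurd.

\medskip

\emph{Regularity of $w$.}
Let $e \in E_w \cap C_E(A)$. It fixes some $\tau_\beta u$, so that $e \in AZ$.
A non-trivial element of $AZ$ is trivial on at most $|B|/r$ of the spaces $V_\beta$.
But $w$ has more than $|B|/r$ non-zero components, by (\ref{eq5}) in Case (d).
Hence $e=1$, and $E_w$ embeds in $B$ as a $P$-submodule.

If $E_w \ne 1$, it is transitive on the weight spaces,
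and all components of $w$ lie in $Eu$.
This forces $n=1$, $Y = B^\#$ and $u' \notin Fu$.
The construction applies also to $(u,u'+u)$, and yields $w+v$.
Suppose that $w+v$ is not regular either.
Let $e \in E_w$ and $e' \in E_{w+v}$ induce the same translation $\gamma \ne 0$,
and choose $\beta \notin \{0,-\gamma\}$.
Then $e^{-1}e'$ fixes $\tau_\beta u$, so that it lies in $AZ$ and is scalar on $V_0$.
But $eu' = \tau_\gamma u = e'(u'+u)$, against $u' \notin Fu$.
Thus one of $(w,v)$, $(w+v,v)$ has the required properties.
\hfill $\square$

\medskip

When Proposition \ref{P9} does not apply, there are few $P$-feet.

\begin{Prop}
\label{P10}
Let $E$ be a Heisenberg subgroup, of exponent $r$ if $r$ is odd,
such that $W$ is an irreducible $G$-module.
Assume that $P$ does not centralise $K/F^\times$,
and that $E$ has no split subgroup as in Proposition \ref{P9}.
Then $F^\times$ and the $P$-feet generate a proper subgroup of $K$.
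\end{Prop}

\emph{Proof.}
Suppose that they generate $K$.
Below, ``isotropic'' means ``totally isotropic''.
By Schur's lemma, $C_K(W) = EF^\times$.
We will use twice the following observation.
If an $r$-group $R$ acts non-trivially by isometries on a symplectic $\mathbf F_r$-space $U$,
then $[U,R] \cap C_U(R)$ is non-zero and isotropic.

Let $I$ be a $P$-invariant isotropic subspace of $W$,
with abelian inverse image $\widetilde I$ in $E$.
If $r$ is odd, $Z$ has a split complement in $\widetilde I$, so that $I = 0$.
If $r=2$, then $P$ centralises the cyclic $2$-group $Z$, and $[\widetilde I,P]$ is split,
so that $P$ centralises $\widetilde I$.

\medskip

\emph{For $r=2$, every $P$-foot $M$ stabilises $C_W(P)$.}
This is clear if $P$ centralises $M$; assume that $M = [M,P]$.

Suppose that $M$ has odd order and does not centralise $C_W(P)$.
Extend scalars to $\overline{\mathbf F}_2$.
For some character $\chi \ne 1$ of $M$, the weight space $W_\chi$
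has a non-zero $P_\chi$-fixed vector, and so has its dual $W_{\chi^{-1}}$.
We have $P_\chi \ne P$, and $\chi^{-1}$ is not $P$-conjugate to $\chi$ because $p$ is odd.
Hence the permutation module on $P/P_\chi$ occurs twice,
and some non-trivial irreducible $\mathbf F_2P$-module $T$ occurs twice in $W$.
No copy of $T$ is isotropic, so that $T$ is self-dual.
Then $(f,g) \mapsto f^*g$ is a hermitian or symmetric form on $\operatorname{Hom}_P(T,W)$,
a space of dimension at least $2$ over a finite field of characteristic $2$.
There exists $f \ne 0$ with $f^*f = 0$, and $f(T)$ is isotropic, a contradiction.

Suppose that $M$ is a $2$-group, and let $I$ be a maximal $MP$-invariant isotropic subspace.
As $P$ centralises $\widetilde I$, so does $M = [M,P]$.
By the observation, $M$ is trivial on $U = I^\perp/I$;
hence $U$ has no non-zero $P$-invariant isotropic subspace.
On each weight space of $\widetilde I$ in $V \otimes \overline F$,
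an element $x \in M$ acts as a scalar multiple of an element of $C_E(\widetilde I)$.
Its class in $U$ depends on $x$ by a $P$-homomorphism $M \to U$.
The image is isotropic since $M$ is abelian, and is therefore zero.
Thus $M$ is scalar on each weight space, and centralises $I^\perp$.
As $[W,P] \subset I^\perp$, the group $M$ stabilises $[W,P]^\perp = C_W(P)$.

\medskip

Consequently, for $r=2$, the space $C_W(P)$ is $0$ or $W$.
In the second case, $P$ would centralise $W$ and $K/EF^\times$, hence $K/F^\times$.
Thus, for every $r$, \emph{the space $W$ has no non-zero $P$-invariant isotropic subspace};
in particular $C_W(P) = 0$.

By the observation, a $P$-invariant Sylow $r$-subgroup of $K/EF^\times$ is trivial.
Hence $W$ is a normal Sylow subgroup of $G/F^\times$.
Let $H$ be a complement containing the image $\overline P$ of $P$.
Let $M$ be a $P$-foot not contained in $F^\times$.
It is not an $r$-group, for its image would be isotropic in $W$.
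By the Schur--Zassenhaus theorem, the image of $MP$ lies in $H^x$ for some $x \in W$.
From $\overline P \le H \cap H^x$ we get $x \in C_W(P) = 0$.
Thus all $P$-feet map into $H$, which is a contradiction.
\hfill $\square$

\section{\textbf{Proofs of Theorem \ref{Thm1} and Corollary \ref{Cor2}}}
\label{s7}

After replacing $G$ by its image and adjoining $\Fp^\times$ to $K$,
it suffices to find a $P$-base in every configuration.
Consider a counterexample for which $(|V|, \dim_F V, |K|)$ is least in lexicographic order.
Then Theorem \ref{Thm1} holds for all modules of order less than $|V|$.

\medskip

\noindent \textbf{Step 1.} \emph{The $\Fp G$-module $V$ is irreducible and primitive.}

If $N$ is the kernel of $K$ on the socle of $V$,
the submodule $[V,N]$ meets the socle trivially, so that $N=1$.
By minimality, $V$ is its own socle.
In a direct sum, $P$-bases of the summands can be added; hence $V$ is irreducible.
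It is primitive by Lemma \ref{L6} and Theorem \ref{Thm3}.

\medskip

\noindent \textbf{Step 2.}
\emph{The group $K$ is generated by $F^\times$ and its $P$-feet,
and $P$ does not centralise $K/F^\times$.}

A $P$-base for the subgroup generated by $F^\times$ and the $P$-feet
is a $P$-base for $K$; this gives the first claim.
Suppose that $P$ centralises $K/F^\times$.
By Lemma \ref{L5}, $C_K(P)$ is faithful on $C_V(P)$.
By \cite{HaPo--16}, there are $v,w \in C_V(P)$, with $v \ne 0$,
such that $C_K(P)_{v,w} = 1$.
But $K_{v,w}$ is $P$-invariant and meets $F^\times$ trivially,
so that it lies in $C_K(P)$. Then $(v,w)$ is a $P$-base, a contradiction.

\medskip

Let $X/F^\times$ be a minimal normal subgroup of $G/F^\times$ contained in $K/F^\times$.

\medskip

\noindent \textbf{Step 3.} \emph{The group $X$ is absolutely irreducible on $V$.}

By Step 1, $X$ spans a simple algebra, whose centre is a field $F' \supset F$
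normalised by $G$.
If $F' \ne F$, the group $C_K(F')F'^\times$ has a $P$-base by minimality,
and so has $KF'^\times$ by Lemma \ref{L7}. Hence $F' = F$.

If $X$ is reducible, then $V = V_1 \otimes_F V_2$ with both factors of dimension at least $2$.
Each $g \in G$ is a product $g_1 \otimes g_2$ of semilinear maps, unique up to scalars.
Thus $k \mapsto k_i$ is a projective representation of $K$,
and the scalar multiples of the $k_i$ form a group $K^{(i)}$.
It is a central extension of a quotient of $K$ by $F^\times$, and so a $p'$-group.
The pairs $(g_1,g_2)$ with $g \in P$ form an extension of $P$ by $F^\times$.
A Sylow $p$-subgroup splits it, and provides compatible actions of $P$ on $V_1$ and $V_2$.
By minimality and Lemma \ref{L7}, each $K^{(i)}$ has a projective $P$-base $(x_i,y_i)$.
Then $(x_1 \otimes x_2, y_1 \otimes y_2)$ is a $P$-base, a contradiction.

\medskip

\noindent \textbf{Step 4.} \emph{The group $X/F^\times$ is not abelian.}

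Otherwise it is an elementary abelian $r$-group $W$,
irreducible under $G$, and not cyclic by Step 3.
If $r$ is odd, $x \mapsto x^r$ induces a homomorphism
from $W$ to the cyclic group $F^\times/(F^\times)^r$.
Its kernel is $G$-invariant, and so is $W$.
Hence $E = \{x \in X \mid x^r = 1\}$ is a Heisenberg subgroup with $EF^\times = X$.
If $r=2$, the same argument with $F^\times/\pm(F^\times)^2$
applies to $E = \{x \in X \mid x^2 = \pm1\}$.
Now Propositions \ref{P9} and \ref{P10} contradict
either the choice of the configuration or Step 2.

\medskip

\noindent \textbf{Step 5.} \emph{End of proof.}

We have $X/F^\times = S_1 \times \cdots \times S_t$ with $S_i$ nonabelian simple,
and $p$ is odd. By Schur's lemma, $K/F^\times$ is faithful on $X/F^\times$,
so that $P$ acts non-trivially on $X/F^\times$ by Step 2.
If $t=1$, Proposition \ref{P8} applies,
since a linear $p$-element centralising $S_1$ is trivial. Assume that $t \ge 2$.

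We have $V = V_1 \otimes \cdots \otimes V_t$,
and each $g \in G$ is a product of semilinear maps $V_i \to V_{gi}$.
As in Step 3, we lift the action of $P$ to the family $(V_i)$,
and the stabiliser of $i$ in $G$ defines a configuration on $V_i$.
Choose projective $P_i$-bases $(x_i,y_i)$ in these, $P$-equivariantly.

The $P_i$-fixed vectors of $V_i$ are not contained in a line:
this follows from Galois descent if $P_i$ centralises $S_i$,
and from Proposition \ref{P8} otherwise.
We may therefore take $x_i$ and $y_i$ linearly independent.

Number the factors so that either $P$ moves $t$,
or $P$ fixes $t$ and acts non-trivially on $S_t$.
In the second case, we use Proposition \ref{P8} to choose $x_t$
such that only scalars stabilise $Fx_t$.
Elements of $K$ can then map the pair of lines $(Fx_{t-1},Fy_{t-1})$
to at most one of $(Fx_t,Fy_t)$ and $(Fx_t,F(y_t+x_t))$.
We choose $y_t$ such that none maps it to $(Fx_t,Fy_t)$.

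For $I \subset T := \{1,\dots,t\}$, let $e_I$ be the tensor product
of the $y_i$ for $i \in I$ and the $x_i$ for $i \notin I$.
Let $\mathcal I$ be the union of the $P$-orbits of the sets $\{1,\dots,j\}$,
for $1 \le j \le t-2$. Set
\[
v = e_\emptyset , \qquad w = e_T + \sum_{I \in \mathcal I} e_I , \qquad M = K_{v,w} .
\]
Let $k \in M$. It maps $Fx_i$ to $Fx_{ki}$, and so preserves the span $V^{(j)}$
of the pure tensors having at most $j$ factors outside the lines $Fx_i$.
The equation $kw = w$ modulo $V^{(t-1)}$ shows that $y_i$ is mapped to
$\lambda_i y_{ki} + \mu_i x_{ki}$ with $\lambda_i \ne 0$.
The same equation modulo $V^{(t-2)}$ shows that $\mu_i = 0$.
Hence $M$ permutes $\mathcal I$.

The sets of a given size in $\mathcal I$ form one $P$-orbit.
By Lemma \ref{L5}, $M$ fixes $1,\dots,t-2$.
If $M$ exchanged $t-1$ and $t$, then $P$ would stabilise $\{t-1,t\}$,
and fix $t$ since $p$ is odd; this is excluded by the choice of $y_t$.
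Thus $M$ fixes every $i$, is scalar on every $V_i$, and is trivial.
This last contradiction proves Theorem \ref{Thm1}.
\hfill $\square$

\medskip

\noindent \textbf{Proof of Corollary \ref{Cor2}.}
We may replace $V$ by $[V,K]$. Let $(v,w)$ be a $P$-base.
If neither $v$ nor $w$ is suitable, then $|K_v|\,|K_w| \ge |K|$, so that $K = K_vK_w$.
By Mackey's formula, the semisimple modules $\Fp[K/K_v]$ and $\Fp[K/K_w]$
have no non-trivial constituent in common.
The $K$-submodules generated by $v$ and $w$ therefore intersect trivially,
and $K_{v+w} = K_{v,w} = 1$.
\hfill $\square$

\section{\textbf{On nilpotent blocks \\ Proof of Theorem \ref{Thm4}}}
\label{s8}

The use of large orbits for this problem is due to Malle and Navarro \cite{MaNa--11}.
We give the full argument, in order to follow the fields of values.

In this section $G$ is $p$-solvable.
For an irreducible character $\theta$ of a normal $p'$-subgroup,
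let $\mathcal X(G|\theta)$ be the set of almost $p$-rational irreducible characters
of $G$ which lie over $\theta$ and have degree prime to $p$.
If a subgroup $T$ of a $p$-solvable group $H$ contains a Sylow $p$-subgroup, then
\begin{equation}
\label{eq6}
O_{p'}(T) = T \cap O_{p'}(H) .
\end{equation}
Indeed, $O_{p'}(T)$ centralises $O_p(H/O_{p'}(H))$, and the Hall--Higman lemma applies.

\begin{Prop}
\label{P11}
Let $N = O_{p'}(G)$ and let $\theta \in \Irr(N)$ be $G$-invariant.
If the characters in $\mathcal X(G|\theta)$ have the same degree, then $G/N$ is a $p$-group.
\end{Prop}

\emph{Proof.}
We use induction on $|G:N|$, and first reduce to the case of $N$ central.
Let $\mathbf K$ be the $pn$-th cyclotomic field, for a sufficiently divisible $n$ prime to $p$.
A representation affording $\theta$ extends to a projective representation $\rho$
of $G$ over $\mathbf K$, with a multiplier $\zeta$ defined on $G/N$.
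Rescale $\rho$ to have determinant $1$ on a transversal of $N$.
This requires a Kummer extension of $\mathbf K$ of degree prime to $p$,
and $\zeta$ then takes values in a finite cyclic $p'$-group $N^*$.

Let $G^*$ be the associated central extension of $G/N$ by $N^*$.
Tensoring with $\rho$ is a bijection $\Irr(G^*|\theta^*) \to \Irr(G|\theta)$,
for a suitable $\theta^* \in \Irr(N^*)$; see Chapter 11 of \cite{Isaa--76}.
It multiplies degrees by $\theta(1)$.
It maps $\mathcal X(G^*|\theta^*)$ into $\mathcal X(G|\theta)$,
because the values of a character of $G$ generate
an extension of $\mathbf K$ of $p$-power degree.
Hence we may assume that $N$ is central.

The inverse image of the Frattini subgroup of $G/N$ is $N \times \Phi$,
with $\Phi$ a $p$-group, and $O_{p'}(G/N\Phi) = 1$.
If $\Phi \ne 1$, we apply the induction hypothesis to $G/\Phi$.
Otherwise, by Gasch\"utz's theorem, $Q = O_p(G)$ is elementary abelian
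and $G = Q \rtimes H$, where $H/N$ is faithful on $V = \Irr(Q)$.
Suppose that $H \ne N$.
Then $K = O_{p'}(H)$ contains $N$ properly.
Let $P$ be a Sylow $p$-subgroup of $H$.

Let $v \in C_V(P)$.
The sum of the squares of the degrees in $\Irr(K_v|\theta)$ is $|K_v:N|$,
so that some $\varphi_v \in \Irr(K_v|\theta)$ is $P$-invariant.
Let $T$ be its inertia group in $H_v$; by (\ref{eq6}), $O_{p'}(T) = K_v$.
Extend $v$ to a character $\hat v$ of $QT$ trivial on $T$.
For $\psi \in \mathcal X(T|\varphi_v)$, Clifford theory shows that
$(\hat v \psi)^G \in \mathcal X(G|\theta)$.
All these $\psi$ have therefore the same degree, and $T = K_vP$ by induction.
The canonical extension of $\varphi_v$ to $T$ is $p$-rational.
Thus the common degree in $\mathcal X(G|\theta)$ is $|H : K_vP| \, \varphi_v(1)$.

Comparing with $v = 0$, we find
\[
|K : K_v| \le |K:K_v| \, \varphi_v(1) = \varphi_0(1) \le |K:N|^{1/2}
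\]
for all $v \in C_V(P)$. This contradicts Corollary \ref{Cor2} for $(K/N) \rtimes P$.
\hfill $\square$

\medskip

\noindent \textbf{Proof of Theorem \ref{Thm4}.}
The implication (i) $\Rightarrow$ (ii) is in \cite{BrPu--80},
and (ii) $\Rightarrow$ (iii) is obvious. Assume (iii).
We apply repeatedly the Fong--Reynolds correspondence over $O_{p'}$.
It is given by induction of characters, and preserves heights and nilpotency of blocks;
thus (iii) passes to the corresponding block.
We reach a group $G$ in which the block covers an invariant character $\theta$ of $O_{p'}(G)$.
By Fong's theorem, the block has maximal defect and its set of characters is $\Irr(G|\theta)$;
see Theorems 9.14 and 10.20 in \cite{Nava--98}.
By Proposition \ref{P11}, $G$ has a normal $p$-complement,
so that all its blocks are nilpotent.
\hfill $\square$

\section{\textbf{Final remarks}}

Theorem \ref{Thm1} concerns a \emph{normal} $p'$-subgroup.
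In $\GL_2(\mathbf F_3)$, for example, all vectors of $\mathbf F_3^2$
fixed by a Sylow $3$-subgroup are fixed by a common involution,
although the normal quaternion subgroup acts freely on the non-zero vectors.

The proof of Theorem \ref{Thm4} uses $p$-solvability in (\ref{eq6}) and in Fong's theorem.
It does not settle Conjecture F of \cite{LMNT--25} for arbitrary finite groups.

\end{document}
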